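\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}

\title{On the local degree and the degree of a unipolar $\Q$-Fano variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an $n$-dimensional $\Q$-Fano variety with class group of rank one and semistable tangent sheaf. Let $\delta$ be the supremum of the multiplicities of anticanonical $\Q$-divisors at a very general point. We prove that
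\[
(-K_X)^n\le\delta\Big(\frac{n^2+n-\delta}{n-1}\Big)^{n-1},
\]
with equality exactly for projective space and quadrics. This refines the degree bounds $(2n)^n$ of Ran and $(n+1)^n$ of Lyu--Zhang. We also disprove Ran's bound $\delta\le 2n$. It fails in every dimension $n\ge10$, for log-terminal varieties with stable tangent sheaf, and $\delta$ can exceed $\frac14n\log_2n$. In its place we prove $\delta\le n(n+2)/2$, and we find the best linear bound for prime divisors of each given multiplicity. The upper bounds have versions for log-terminal varieties with unstable tangent sheaf.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The main theorem of Ran \cite{R} bounds the multiplicity of anticanonical divisors at a general point of a $\Q$-Fano variety, and through it the degree. Here we prove a sharp inequality between these two quantities, and we show that the second half of that theorem is false as stated.

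We work over $\C$, in dimension $n\ge2$. A \emph{$\Q$-Fano variety} is a normal projective variety $X$ for which $L=-K_X$ is an ample $\Q$-Cartier divisor. It is \emph{unipolar} if $\Cl(X)$ has rank one. Then $\Cl(X)$ is finitely generated, and every Weil divisor is $\Q$-linearly equivalent to a multiple of $L$. The \emph{index} $i$ is defined by $L\sim_\Q iH$, where $H$ is the positive generator of $\Cl(X)$ modulo torsion. The \emph{local degree} is
\[
\delta=\sup\{\mult_xB:\ B\ge0,\ B\sim_\Q L\},\qquad x\in X\text{ very general}.
\]
By semicontinuity this is the number $\delta(-K_X)$ of \cite{R}, and $L^n\le\delta^n$. Theorem 1 of \cite{R} asserts that $\delta\le\max(in,n+1)$ if $X$ is log-terminal and satisfies an extension condition for $1$-forms, and that $\delta\le2n$ if $T_X$ is semistable.

The local degree is the first of a sequence of invariants. For $mL$ Cartier, let $I_{m,j}$ be the space of degree $j$ Taylor terms at $x$ of the sections of $mL$ that vanish there to order at least $j$. These are forms on $T_xX$. For $1\le r\le n$ put
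\[
\delta_r=\sup\{j/m:\ j\ge1\text{ and the zero locus of }I_{m,j}\text{ has codimension}\ge r\}.
\]
Thus $\delta=\delta_1\ge\dots\ge\delta_n>0$. These are the infinitesimal successive minima of $L$; see \cite{AI}, \cite{FL}.

\begin{thm}\label{T1}
Let $X$ be a unipolar $\Q$-Fano $n$-fold of index $i$. Assume one of the following.
\begin{itemize}
\item[(i)] $X$ is log-terminal. In this case put $\lambda=\max(i(n-1),n)$.
\item[(ii)] $T_X$ is semistable, the singularities being arbitrary. In this case put $\lambda=n$.
\end{itemize}
Then
\begin{gather}
\delta_1+\dots+\delta_n\le(n+1)\lambda,\tag{0.1}\\
(-K_X)^n\le\delta\Big(\frac{(n+1)\lambda-\delta}{n-1}\Big)^{n-1}.\tag{0.2}
\end{gather}
In case {\rm(ii)}, equality holds in {\rm(0.2)} if and only if $X$ is $\PP^n$ or a quadric.
\end{thm}

The right side of (0.2) is at most $((n+1)\lambda/n)^n$, and it is smaller unless $\delta=(n+1)\lambda/n$. So both degree bounds of \cite{R} follow, with no condition on $1$-forms. In case (ii), (0.1) says that the average of the $\delta_r$ is at most $n+1$.

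\begin{cor}\label{C2}
Suppose that $T_X$ is semistable and put $\rho=\delta/(n+1)$. Then
\[
(-K_X)^n\le\rho e^{1-\rho}(n+1)^n .
\]
If $\delta\ge2n$, then $(-K_X)^n\le2n^n$, with equality only for quadrics.
\end{cor}

\begin{proof}
The right side of (0.2) is $(n+1)^n\rho\,(1+\frac{1-\rho}{n-1})^{n-1}$. It decreases strictly for $n+1\le\delta\le n(n+1)$ and equals $2n^n$ at $\delta=2n$.
\end{proof}

Since $X$ is unipolar, $\delta$ is the supremum of $\mult_x(D)/c$ over the \emph{prime} divisors $D\sim_\Q cL$. For these we have the following bounds.

\begin{thm}\label{T3}
In the situation of Theorem \ref{T1}, let $D\sim_\Q cL$ be a prime divisor of multiplicity $m$ at a very general point. Then
\[
\frac mc\le2\lambda\quad\text{if }m=1,\qquad\qquad
\frac mc\le\min\Big(m,\frac{n+2}2\Big)\lambda\quad\text{if }m\ge2 .
\]
In particular $\delta\le n(n+2)/2$ if $T_X$ is semistable.
\end{thm}

So the bound $2n$ is correct for surfaces, and for prime divisors of multiplicity at most two. For every larger multiplicity it fails.

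\begin{thm}\label{T4}
{\rm(a)} For every $n\ge10$ there is a log-terminal unipolar $\Q$-Fano $n$-fold with stable tangent sheaf and
\[
\delta>\max\big(2n,\ \tfrac14n\log_2n\big).
\]
{\rm(b)} Let $m\ge2$ and $\eta>0$. There is a log-terminal unipolar $\Q$-Fano variety with stable tangent sheaf, of some dimension $n$, whose general point has multiplicity $m$ on a prime divisor $D\sim_\Q cL$ with $m/c>(m-\eta)n$.
\end{thm}

Thus semistability gives no bound on $\delta$ that is linear in $n$, and the coefficient $m$ in Theorem \ref{T3} cannot be lowered. The argument of \cite{R} has a gap in the proof of its Lemma 2.2. There the first neighbourhood of a curve-section $C$ is identified with that of the zero section of its normal bundle. This would make $T_C$ a direct summand of $T_X|_C$, which is impossible when $T_X|_C$ is ample and $C$ has positive genus.

The closest earlier result is due to Lyu and Zhang \cite{LyZ}. They bound the mean vanishing order of a linear system at a general point. From this they deduce $(-K_X)^n\le(n+1)^n$ for Fano manifolds with semistable tangent bundle, extending Fujita's theorem \cite{F} on the K-semistable case. Bie and Yu \cite{BY} extend the estimate to normal varieties and use all Harder--Narasimhan slopes. For unstable $T_X$, their degree bound is better than the one obtained from (0.2) by forgetting $\delta$. Neither estimate involves the local degree.

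Several questions remain open. We do not determine the growth of the largest $\delta$ in case (ii), which lies between $n\log n$ and $n^2$. Our examples are singular, so they do not decide whether $\delta\le2n$ for manifolds. We neither prove nor disprove the bound $\delta\le\max(in,n+1)$. Nor do we settle the conjecture that $(-K_X)^n\le(n+1)^n$ for every Fano manifold of Picard number one.

The upper bounds start from the Lyu--Zhang estimate, read as a condition on the barycentre of an infinitesimal Okounkov body. The local degrees bound the coordinates of this barycentre from below, and the product of these coordinates bounds the volume from above. The examples come from hypersurfaces in $\PP^k$ that are cones. The cones through a given point form a divisor of small degree, which is very singular along the cones having that point as vertex.

Section 1 collects known material. Section 2 proves (0.1), (0.2) and Theorem \ref{T3}. Section 3, which can be read on its own, constructs the examples. Section 4 treats the case of equality and proves Theorem \ref{T4}.

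\section{Preliminaries}

In Sections 1 and 2, $X$ and $\lambda$ are as in Theorem \ref{T1}.

\subsection{Slopes}
Slopes are computed against $L^{n-1}$. The following is essentially the positivity statement of \cite[\S3]{R}.

\begin{lem}\label{slope}
We have $\mu_{\min}(T_X)\ge L^n/\lambda$.
\end{lem}

\begin{proof}
This is clear if $T_X$ is semistable. Otherwise $X$ is log-terminal, and the maximal destabilizing subsheaf $\F\subset\Omega_X^{[1]}$ has rank $p\le n-1$. Write $c_1(\F)\sim_\Q eH$ with $e\in\Z$. It suffices to show that $e<0$.

By \cite[Theorem 7.2]{GKKP}, the sheaf $\det\F\subset\Omega_X^{[p]}$ has Kodaira dimension at most $p$. Hence $e\le0$. If $e=0$, then $\det\F$ becomes trivial on a quasi-\'etale cover. This cover is a log-terminal $\Q$-Fano variety with a nonzero reflexive $p$-form. But it is rationally connected \cite{Z}, so it has no such form \cite[Theorem 5.1]{GKKP}.
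\end{proof}

\subsection{Vanishing orders}
Let $D\sim_\Q cL$ be a Weil divisor with $W=H^0(X,D)\ne0$. For a smooth point $x$, let $W_j(x)$ be the space of sections of order at least $j$ at $x$. The \emph{vanishing sequence} of $W$ at $x$ contains $j$ exactly $\dim W_j(x)/W_{j+1}(x)$ times.

Part (a) of the next lemma is the estimate of \cite{LyZ}, in the generality of \cite{BY}. Part (b) is differentiation in the direction of the point, as in \cite{EKL}.

\begin{lem}\label{mean}
For general $x$ the vanishing sequence has the following properties.
\begin{itemize}
\item[(a)] Its mean is at most $c\lambda$.
\item[(b)] It contains $0$ exactly once, and if it contains $j\ge1$ then it contains $j-1$.
\end{itemize}
\end{lem}

\begin{proof}
Over a dense open set $X^\circ$ of the smooth locus, the $W_j(x)$ form subbundles $W_j$ of $W\otimes\OO$. Let $h_j$ be the rank of $W_j/W_{j+1}$.

(a) Let $C$ be a general complete intersection curve of high degree. It lies in the smooth locus and meets $X^\circ$. By Lemma \ref{slope} and the restriction theorem \cite{Fl}, $\mu_{\min}(T_X|_C)\ge L\cdot C/\lambda$. Filter $W\otimes\OO_C$ by the kernels of the jet maps to $P^{j-1}(\OO_X(D))|_C$. The $j$-th quotient is a subsheaf of rank $h_j$ of $S^j\Omega_X(D)|_C$. In characteristic zero $\mu_{\max}$ is additive on tensor products, so this quotient has degree at most $h_j(c-j/\lambda)L\cdot C$. The degrees of the quotients add up to zero. Hence $\sum jh_j\le c\lambda\sum h_j$.

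(b) Clearly $h_0=1$. Differentiating a local section of $W_j$ with respect to $x$ gives a local section of $W_{j-1}$. If $W_{j-1}=W_j$ with $j\ge1$, this subbundle is therefore constant. Its elements then vanish at every point of $X^\circ$, so it is zero.
\end{proof}

As $\Cl(X)$ is countable, we fix a very general point $x$ at which Lemma \ref{mean} holds for all $D$. Let $\varepsilon$ be the Seshadri constant of $L$ at $x$.

\subsection{Convex bodies}
The second part of the next lemma is a weighted form of the comparison with a simplex used in \cite{F} and \cite{BY}.

\begin{lem}\label{convex}
Let $\Delta\subset\R_{\ge0}^n$ be a convex body with barycentre $g=\frac1{n+1}(b_1,\dots,b_n)$. Then $u_r\le b_r$ for all $u\in\Delta$. Moreover
\[
n!\vol(\Delta)\le b_1\cdots b_n,
\]
with equality only if $\Delta$ is the simplex $\Sigma$ with vertices $0,b_1e_1,\dots,b_ne_n$.
\end{lem}

\begin{proof}
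By Minkowski's theorem on the barycentre, $g-(u-g)/n\in\Delta$ for all $u\in\Delta$. This gives the first claim.

The function $\phi(u)=1-\sum u_r/b_r$ has mean $1/(n+1)$ on both $\Delta$ and $\Sigma$. In the positive orthant, it is positive in the interior of $\Sigma$ and negative outside $\Sigma$. Therefore
\[
\frac{\vol(\Delta)}{n+1}=\int_\Delta\phi\le\int_\Sigma\phi=\frac{\vol(\Sigma)}{n+1},
\]
with equality only if $\Delta=\Sigma$.
\end{proof}

\section{Estimates for the local degrees}

\subsection{The barycentre}
Choose very general linear coordinates $t_1,\dots,t_n$ on $T_xX$. Given a nonzero section $s$, consider the monomials $t^\alpha$ occurring in its initial form at $x$. Take those with least $\alpha_n$, among these the ones with least $\alpha_{n-1}$, and so on. Call the resulting exponent $\nu(s)$. Then $\nu$ is additive on products and $|\nu(s)|=\ord_x(s)$. Let $\Delta$ be the closure of
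\[
\{\nu(s)/m:\ m>0,\ mL\text{ Cartier},\ 0\ne s\in H^0(X,mL)\}.
\]
Up to a unimodular change of coordinates, $\nu$ is the valuation of a flag on the blow-up of $x$. By \cite{LM}, it takes exactly $\dim W$ values on the nonzero elements of a space of sections $W$, and $\Delta$ is a convex body with $n!\vol(\Delta)=L^n$. Write its barycentre as $\frac1{n+1}(b_1,\dots,b_n)$.

\begin{prop}\label{bary}
We have
\[
\delta_r\le b_r,\qquad b_1+\dots+b_n\le(n+1)\lambda,\qquad L^n\le b_1\cdots b_n .
\]
\end{prop}

\begin{proof}
The third inequality is Lemma \ref{convex}.

The points $\nu(s)/m$ form a subset of $\Delta\cap\frac1m\Z^n$ of cardinality $h^0(mL)\sim m^n\vol(\Delta)$. They are therefore equidistributed in $\Delta$ as $m\to\infty$. The mean of their coordinate sums is at most $\lambda$ by Lemma \ref{mean}(a). This gives the second inequality.

For the first, suppose that the zero locus of $I_{m,j}$ has codimension at least $r$. By the choice of coordinates, it meets the subspace $t_{r+1}=\dots=t_n=0$ only at the origin. Let $J$ be the image of $I_{m,j}$ in $S=\C[t_1,\dots,t_r]$. There is an integer $d$ with $J\cdot S_e=S_{e+j}$ for all $e\ge d$, and hence $J^N\cdot S_d=S_{d+Nj}$ for all $N$. Since $L$ is ample, there is $m_0$ such that $I_{m_0,d}$ contains every form of degree $d$.

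It follows that some section $s$ of $(m_0+Nm)L$ has an initial form whose image in $S$ is $t_r^{d+Nj}$. Then $\nu(s)=(d+Nj)e_r$. Letting $N\to\infty$ gives $(j/m)e_r\in\Delta$, so $j/m\le b_r$ by Lemma \ref{convex}.
\end{proof}

Inequality (0.1) follows at once. To prove (0.2), put
\[
\psi(b)=b\Big(\frac{(n+1)\lambda-b}{n-1}\Big)^{n-1}.
\]
If $\delta<(n+1)\lambda/n$, then $L^n\le\delta^n<\psi(\delta)$. Otherwise $\psi$ is strictly decreasing on $[\delta,(n+1)\lambda]$. Proposition \ref{bary} and the inequality of the arithmetic and geometric means then give
\begin{equation}
L^n\le b_1\cdots b_n\le\psi(b_1)\le\psi(\delta).\tag{2.1}
\end{equation}

\subsection{Prime divisors}
The next lemma adapts a familiar lower bound for Chow weights; compare \cite{EF}.

\begin{lem}\label{two}
Let $B_1,B_2\sim_\Q L$ be effective $\Q$-divisors with no common component. Then
\[
\mult_xB_1+\mult_xB_2+(n-2)\varepsilon\le(n+1)\lambda .
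\]
\end{lem}

\begin{proof}
Fix a rational number $0<t<\varepsilon$ and a sufficiently divisible $m$. Let $s_1,s_2\in H^0(mL)$ define $mB_1$ and $mB_2$. The sections of $mL$ of order at least $tm$ at $x$ have no other base point. So we can choose $s_3,\dots,s_n$ among them such that $s_1,\dots,s_n$ have finitely many common zeros. Choose $s_0\in H^0(mL)$ vanishing at none of these.

The ring $\bigoplus_NH^0(NmL)$ is finite over the polynomial ring $\C[s_0,\dots,s_n]$. Let $g_1,\dots,g_d$ be a maximal set of homogeneous elements that are linearly independent over this polynomial ring. The products $g_ls^\alpha$ of degree $N$ are linearly independent over $\C$, and their number is asymptotic to $h^0(NmL)$. Their mean order at $x$ is at least
\[
\frac N{n+1}\sum_r\ord_x(s_r)-O(1).
\]
The sum of the orders of linearly independent sections is at most the sum of the vanishing sequence. So Lemma \ref{mean}(a) gives $\sum_r\ord_x(s_r)\le(n+1)m\lambda$. Now let $t$ tend to $\varepsilon$.
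\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The vanishing sequence of $H^0(X,D)$ contains $m$, and it contains $0$ exactly once. Its mean is therefore at least $1/2$ if $m=1$, and at least $1$ if $m\ge2$. By Lemma \ref{mean}(a), $1/c\le2\lambda$ in the first case and $1/c\le\lambda$ in the second.

Let $m\ge2$. By Lemma \ref{mean}(b) there is $D'\in|D|$ of multiplicity $m-1$ at $x$. It cannot contain the prime divisor $D$. Lemma \ref{two}, applied to $D/c$ and $D'/c$, gives $(2m-1)/c\le(n+1)\lambda$. Adding $1/c\le\lambda$, we get $2m/c\le(n+2)\lambda$.
\end{proof}

\section{Varieties of large local degree}

\subsection{Construction}
Fix integers
\[
k\ge2,\qquad a\ge2,\qquad M\ge k,\qquad s\ge0,\quad s\ne1 .
\]
Put
\[
w=M(k+1)-1,\qquad N=\binom{a+k-1}{a},\qquad n=k+N+s .
\]
Let $U=\C^k$. The group $G=\mathrm{SL}(U)$ acts on
\[
V=\Hom(\C^{k+1},U)\oplus S^aU^*\oplus\C^s ,
\]
trivially on the last summand. Write points of $V$ as $(v,f,z)$. Give the coordinates of $v$ degree $M$, and give those of $f$ and $z$ degree $w$. This defines an action of $\C^*$ commuting with $G$. Set
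\[
X=\Proj\C[V]^G ,
\]
a normal projective variety. The form $f\circ v$ defines the cone in $\PP^k$ mentioned in the Introduction. We call an open set \emph{big} if its complement has codimension at least two.

\begin{lem}\label{quot}
There are big open sets $V'\subset V$ and $X'\subset X$, with $X'$ smooth of dimension $n$, such that the quotient map $q:V'\to X'$ is a principal bundle for $G\times\C^*$ modulo the finite kernel of its action. At every point of $V'$ the map $v$ is surjective.
\end{lem}

\begin{proof}
Since $G$ is connected and has no nontrivial characters, $\C[V]^G$ is factorial. The signed maximal minors $y_0,\dots,y_k$ of $v$ are invariant, irreducible and pairwise non-proportional. So their common zero locus has codimension at least two, both in $V$ and in $X$.

Where $y_j\ne0$, we can use $G\times\C^*$ to make the corresponding block of $v$ the identity. The remaining coordinates form an affine space $\mathbb A^n$. The remaining group is the central subgroup
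\[
\Gamma=\{(t^{-M}\mathrm{Id},t):t^{Mk}=1\}.
\]
Thus this chart of $X$ is $\mathbb A^n/\Gamma$. An element of $\Gamma$ fixes $v$ and acts by a scalar on each of $f$ and $z$. As $N\ge2$ and $s\ne1$, it either acts trivially or has a fixed locus of codimension at least two. Removing the latter loci proves the lemma.
\end{proof}

A line bundle on a big open subset of $V$ has a generator, unique up to a constant. If the bundle is $G\times\C^*$-equivariant, this generator is $G$-invariant and homogeneous. For a torsion-free sheaf $\F$ on $X$, define $\deg\F$ to be minus the degree of the generator of $\det q^*\F$. Then the degree of an effective divisor is the degree of its equation on $V$.

A generator of degree zero descends to $X'$. Hence $\deg:\Cl(X)\to\Z$ is injective, and $\Cl(X)\simeq\Z$. It follows that $X$ is $\Q$-factorial, that divisors of positive degree are ample, and that stability can be tested with $\deg$.

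Finally, $X$ is locally a quotient of a smooth affine variety by a reductive group. A $\Q$-Gorenstein variety of this kind is log-terminal \cite{S}.

\subsection{Stability of $T_X$}

\begin{prop}\label{stable}
We have $\deg(-K_X)=nw+k$, and $T_X$ is stable. In particular $X$ is a log-terminal unipolar $\Q$-Fano variety.
\end{prop}

\begin{proof}
The bundle $\N=q^*\Omega_{X'}\subset\Omega_{V'}$ consists of the $1$-forms that vanish on the orbits of $G\times\C^*$. Let $\N''$ be the quotient of $\Omega_{V'}$ by the differentials of the coordinates of $v$. It is free on the differentials of the coordinates of $(f,z)$, which have degree $w$. A surjective $v$ has finite stabilizer, so we have an exact sequence
\begin{equation}
0\to\N'\to\N\to\N''\to0 .\tag{3.1}
\end{equation}
Here $\N'$ consists of the forms in $dv$ that vanish on the orbit of $v$.

This orbit is the set of surjections with the same kernel as $v$, and that kernel is spanned by $y(v)=(y_0,\dots,y_k)$. So $\N'$ is free on the $k$ components of the $U$-valued form
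\[
\theta=(dv)(y(v)).
\]
These components have degree $M+kM=w+1$, and they span an irreducible representation of $G$. Taking determinants in (3.1) gives $\deg(-K_X)=nw+k$.

Now let $\F\subset\Omega_X^{[1]}$ be a subsheaf of rank $p$, with $0<p<n$. We must show that
\begin{equation}
-\deg\F>pw+pk/n.\tag{3.2}
\end{equation}
Put $\G=q^*\F$ and $\G'=\G\cap\N'$, and let $\G''$ be the image of $\G$ in $\N''$. Let $p'$ and $p''$ be the ranks of $\G'$ and $\G''$. The generators of $\det\G'$ and $\det\G''$ define $G$-invariant homogeneous sections $\omega'$ of $\bigwedge^{p'}\N'$ and $\omega''$ of $\bigwedge^{p''}\N''$. In the above bases, their coefficients are regular on a big open subset of $V$. They are therefore polynomials, homogeneous of degrees $e'$ and $e''$, say. Then
\[
-\deg\F=pw+p'+e'+e''.
\]
A nonconstant homogeneous polynomial has degree at least $M\ge k$. So (3.2) holds unless $e'=e''=0$, which we now assume.

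The constant decomposable tensor $\omega'$ defines a $G$-stable subspace of the span of the components of $\theta$. Hence $p'=0$ or $p'=k$. If $p'=k$, then (3.2) holds.

Suppose that $p'=0$. Then $\G\to\G''$ is an isomorphism. Since $\omega''$ is constant, $\G''$ agrees with a constant subbundle of $\N''$ on a big open set. So there is a nonzero linear function $\xi$ of $(f,z)$ such that $d\xi$ lifts to a section of $\N$ of degree $w$ on a big open set. This lift extends to a polynomial form
\[
d\xi+\sum_lg_l\,dv_l ,
\]
where the $v_l$ are the coordinates of $v$. The $g_l$ have degree $w-M<w$, so they depend on $v$ alone. The form vanishes on the vector field generating the $\C^*$-action, which means that $w\xi+M\sum g_lv_l=0$. This is absurd.
\end{proof}

\subsection{A divisor of large multiplicity}

\begin{prop}\label{div}
A general point of $X$ has multiplicity $a$ on a prime divisor $D\sim_\Q -cK_X$, where
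\[
\frac ac=\frac{a(nw+k)}{aM+w}.
\]
As $M\to\infty$ with $k,a,s$ fixed, this tends to $\dfrac{a(k+1)}{a+k+1}\,n$.
\end{prop}

\begin{proof}
Let the point be $q(v_0,f_0,z_0)$ with $f_0\ne0$, and let $\zeta$ span the kernel of $v_0$. The polynomial
\[
P(v,f,z)=f(v(\zeta))
\]
is $G$-invariant of degree $aM+w$. It is linear in $f$, and its coefficients are the monomials of degree $a$ in the $k\ge2$ coordinates of $v(\zeta)$. Hence it is irreducible. Its initial form at $(v_0,f_0,z_0)$ is $f_0((v-v_0)(\zeta))$, which has order $a$. Since $q$ is smooth, the divisor $D$ defined by $P$ has multiplicity $a$ at our point. By Proposition \ref{stable}, $c=(aM+w)/(nw+k)$.
\end{proof}

\section{Conclusion}

\subsection{The case of equality}
We finish the proof of Theorem \ref{T1}. Let $T_X$ be semistable, so that $\lambda=n$.

For $\PP^n$ we have $\delta=n+1$, and equality holds in (0.2). On a quadric, $L^n=2n^n=\psi(2n)$, and the tangent hyperplane section shows that $\delta\ge2n$. So equality holds there too.

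Conversely, assume that equality holds. Then $\delta\ge n+1$, and all the inequalities in (2.1) are equalities. Thus
\[
b_1=\delta,\qquad b_2=\dots=b_n=\tau:=\frac{n(n+1)-\delta}{n-1}\le\delta .
\]
By Lemma \ref{convex}, $\Delta$ is the simplex with vertices $0,\delta e_1,\tau e_2,\dots,\tau e_n$.

Let $E$ be the exceptional divisor of the blow-up of $x$; we omit pullbacks to this blow-up from the notation. For $0\le t\le\tau$ we have
\[
\vol(L-tE)=n!\vol\big(\Delta\cap\{u_1+\dots+u_n\ge t\}\big)=L^n-t^n .
\]
By \cite[Theorem 2.3]{F}, $\varepsilon$ is the largest number such that $\vol(L-tE)=L^n-t^n$ on $[0,\varepsilon]$. Hence $\varepsilon\ge\tau$.

Suppose first that $\tau>n$, and take a rational $t$ with $n<t<\varepsilon$. A general $\Q$-divisor in the ample class $\frac nt(L-tE)$ gives a divisor $B\sim_\Q\frac ntL$ on $X$ for which $x$ is an isolated non-klt point of $(X,B)$. As $-(K_X+B)$ is ample, the non-klt locus is connected by the Koll\'ar--Shokurov theorem. So $X$ is log-terminal. A log-terminal $\Q$-Fano variety with $\varepsilon>n$ is $\PP^n$, by \cite[Theorem 2]{LiZ}.

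Suppose now that $\tau\le n$, that is, $\delta\ge2n$. For $B_1,B_2$ as in Lemma \ref{two} we get
\begin{equation}
\mult_xB_1+\mult_xB_2\le\delta+\tau<2\delta .\tag{4.1}
\end{equation}
So at most one prime divisor $D\sim_\Q cL$ has $\mult_x(D)/c>(\delta+\tau)/2$. The supremum $\delta$ is therefore attained by a prime divisor: $\delta=m/c$ with $m=\mult_xD$.

If $m=1$, then $\delta\le2n$ by Theorem \ref{T3}. If $m\ge2$, apply (4.1) to $D/c$ and the divisor $D'/c$ from the proof of that theorem. This gives $(m-1)/c\le\tau\le n$, so $\delta\le\frac m{m-1}n$. In either case
\[
\delta=2n,\qquad\tau=n,\qquad m\le2 .
\]
Consequently $A=\frac2mD$ is a Weil divisor with $A\sim_\Q L/n$, $A^n=2$ and $\mult_xA=2$. Moreover $A-E$ is nef and big.

We claim that $h^0(X,A)\ge n+2$. Let $\pi:Y\to X$ be a log resolution which is an isomorphism over the smooth locus, and put
\[
A'=K_Y+\lceil\pi^*(A-K_X)\rceil .
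\]
Then $\pi_*A'=A$, so $H^0(Y,A')\subset H^0(X,A)$. On the blow-up $\widetilde Y$ of $Y$ at $x$,
\[
A'-2E=K_{\widetilde Y}+\lceil\pi^*(A-K_X)-(n+1)E\rceil .
\]
The divisor being rounded is $\Q$-linearly equivalent to $(n+1)(\pi^*A-E)$. By Kawamata--Viehweg vanishing, $A'$ separates $1$-jets at $x$. This gives $n+1$ sections of $A$ with independent $1$-jets. Together with the section defining $A$, they prove the claim.

For $l\ge1$, the values of $\nu$ on $H^0(X,lA)$ are lattice points of $l\Pi$, where $\Pi=\frac1n\Delta$ has vertices $0,2e_1,e_2,\dots,e_n$. The simplex $\Pi$ has exactly $n+2$ lattice points. So $h^0(X,A)=n+2$, and all these points are values of $\nu$.

Every lattice point of $l\Pi$ is a sum of $l$ lattice points of $\Pi$. Products of $l$ sections of $A$ therefore attain every value of $\nu$ on $H^0(X,lA)$, and so they span this space. Thus $\bigoplus_lH^0(X,lA)$ is generated by $n+2$ elements of degree one. Hence $X$ is a hypersurface in $\PP^{n+1}$, of degree $A^n=2$. \qed

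\subsection{Proof of Theorem \ref{T4}}
We apply Propositions \ref{stable} and \ref{div} with $M$ large.

(a) For $10\le n\le256$ the maximum in the statement is $2n$. Take $k=2$, $a=n-3$ and $s=0$. The limit in Proposition \ref{div} is $3n-9>2n$.

For $n>256$ the maximum is $\frac14n\log_2n$. Take $k=\lfloor\log_4n\rfloor$ and $a=k+1$. Then $N=\binom{2k}{k+1}\le4^k/2$, so $s=n-k-N$ is at least $2$. The limit is $\frac12(k+1)n>\frac14n\log_2n$.

(b) Take $a=m$ and $s=0$. The quotient $m(k+1)/(m+k+1)$ exceeds $m-\eta$ when $k$ is large. \qed

\begin{ex}
Take $k=2$, $a=7$, $s=0$ and $M=4$. Then $X$ is the Proj of the ring of $\mathrm{SL}_2$-invariants of three vectors of weight $4$ and one binary septic of weight $11$. It is a log-terminal tenfold with class group $\Z$ and stable tangent sheaf, and $\deg(-K_X)=112$. A general point has multiplicity $7$ on a divisor of degree $39$. Hence
\[
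\delta\ge\frac{7\cdot112}{39}=\frac{784}{39}>20=2\dim X .
\]
\end{ex}

\end{document}
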